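# Monotonicity of the S-wave function at the origin in convex and concave potentials

Claude

*Autonomous unpublished manuscript*

*Summary*

Martin's inequality between the values at the origin of the first two S-wave functions is extended to all levels for every convex potential, and for a class of concave potentials that includes the Coulomb-plus-linear, logarithmic and power-law ones. Its conjectured extension to all concave potentials is shown to be false.

## I. INTRODUCTION AND MAIN RESULTS

The value at the origin of an S-wave function governs the leptonic widths [1] and hyperfine splittings of two-body bound states. Its dependence on the level of excitation has been studied since the discovery of charmonium; see the surveys [2,3]. For a linear potential this value is the same for all levels. It has therefore long been expected to increase along the whole spectrum if the potential is convex, and to decrease if the potential is concave. In this paper we prove the first statement and disprove the second. We also give a simple condition, satisfied by the standard quarkonium potentials, under which the second statement does hold.

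We begin with the notation and the earlier findings. We use units such that $\hbar^2/(2m)=1$ and consider the radial equation

$$-\varphi''(r)+V(r)\varphi(r)=E\varphi(r),\qquad 0<r<L,\qquad \varphi(0)=0. \tag{1.1}$$

Two classes of potentials are treated.

- By a *convex potential* we mean a continuous convex function, either on a finite interval $[0,L]$, with the boundary condition $\varphi(L)=0$, or on $[0,\infty)$, with $V(\infty)=\infty$. It need not be monotonic.
- By a *concave potential* we mean a concave, strictly increasing function on $(0,\infty)$ such that, for some $\mu\in(0,1)$,

$$\lim_{r\to0}r^{2-\mu}V(r)=0. \tag{1.2}$$

A concave potential need not be confining, and our statements refer to whichever levels exist below $V(\infty)$.

Let $E_1<E_2<\cdots$ be the levels, and $\varphi_n$ the eigenfunctions normalized by $\varphi_n'(0)=1$. The quantity of interest is

$$\delta_n=\Big[\int_0^L dr\,\varphi_n^2(r)\Big]^{-1}=4\pi|\psi_n(0)|^2, \tag{1.3}$$

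where $\psi_n$ is the three-dimensional wave function of unit norm. For $L=\infty$ it equals the mean value of $V'$, by the Fermi–Schwinger formula [2]:

$$\delta_n=\int_0^\infty dr\,V'\varphi_n^2\Big/\int_0^\infty dr\,\varphi_n^2 . \tag{1.4}$$

In 1977 Martin [4] proved that

$$\delta_2>\delta_1\quad\text{if}\quad V''>0, \tag{1.5a}$$

$$\delta_2<\delta_1\quad\text{if}\quad V''<0. \tag{1.5b}$$

This pair of levels is special because $\varphi_1^2-\varphi_2^2$ changes sign only once. For higher pairs the number of sign changes grows with $n$.

Gupta and Rajaraman [5] found, for large $n$ and within the WKB approximation, that

$$\delta_{n+1}>\delta_n\quad\text{if}\quad V''>0, \tag{1.6a}$$

$$\delta_{n+1}<\delta_n\quad\text{if}\quad V''<0. \tag{1.6b}$$

In his 2007 review [6, Section 4] Martin asks whether one can go beyond (1.5), and reports strong indications in favor of (1.6b). Gupta and Sánchez-Colón [7] assert (1.6) for all $n$. Their argument rests, as they point out, on a physically expected ordering of radial probabilities, and they propose the search for a counterexample as a challenge. We know of no proof valid for all $n$, even for power-law potentials, outside the solvable cases.

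We now state the new results. The first settles the convex case.

**Theorem 1.** *For every convex potential and every $n\ge1$,*

$$\int_0^r ds\,\varphi_{n+1}^2(s)<\int_0^r ds\,\varphi_n^2(s),\qquad 0<r<L. \tag{1.7a}$$

*Moreover, unless $L=\infty$ and $V$ is linear,*

$$\delta_1<\delta_2<\delta_3<\cdots. \tag{1.7b}$$

The next two results determine which of the inequalities implied by (1.6b) follow from concavity alone.

**Theorem 2.** *For every concave potential that is not linear,*

$$\delta_n<\delta_1,\qquad n\ge2. \tag{1.8}$$

**Theorem 3.** *For every $M\ge3$ there is a real-analytic confining potential, with $V'>0$ and $V''<0$ on $[0,\infty)$, such that*

$$\delta_2<\delta_3<\cdots<\delta_M. \tag{1.9}$$

Thus, for $m<n$, the inequality $\delta_n\le\delta_m$ holds for all concave potentials if and only if $m=1$. In particular (1.6b) already fails for the 2S and 3S levels.

The last result restores (1.6b) under a condition on the function

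$$q(r)=[V'(r)]^{-1/3}. \tag{1.10}$$

**Theorem 4.** *Let $V$ be a concave potential of class $C^5$ that is not linear, and suppose that*

$$q''(r)\le0,\qquad q''''(r)\le0,\qquad 0<r<\infty. \tag{1.11}$$

*Then*

$$\delta_1>\delta_2>\delta_3>\cdots. \tag{1.12}$$

Section II applies these results to specific potentials, and Section III contains the proofs. In Section IV we deduce that, for a convex potential, every level spacing decreases when the confining interval is enlarged.

## II. TESTS AND EXAMPLES

Three solvable potentials provide a first check. For the box ($V=0$, $L<\infty$), the harmonic oscillator and the Coulomb potential one has, respectively,

$$\frac{\delta_{n+1}}{\delta_n}=\Big(1+\frac1n\Big)^2,\qquad \frac{\delta_{n+1}}{\delta_n}=1+\frac1{2n},\qquad \frac{\delta_{n+1}}{\delta_n}=\Big(1+\frac1n\Big)^{-3}, \tag{2.1}$$

in agreement with (1.7b) and (1.12).

Consider next the power-law potentials (hereafter PL),

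$$\text{PL:}\quad V(r)=g\,r^\nu/\nu,\qquad g>0,\quad \nu>-2, \tag{2.2}$$

where $\nu=0$ stands for $g\log r$. They include the logarithmic potential of Quigg and Rosner [8] and Martin's potential with $\nu\approx0.1$ [9]. For $\nu>1$ Theorem 1 applies. For $\nu<1$ the function $q$ is proportional to $r^p$ with $p=(1-\nu)/3\in(0,1)$, so (1.11) holds. Hence $\delta_{n+1}-\delta_n$ has the sign of $\nu-1$, for every $n$ and every $\nu>-2$.

The Coulomb-plus-linear, or Cornell, potential [10] (hereafter CL) is

$$\text{CL:}\quad V(r)=-g_1/r+g_2\,r,\qquad g_1,g_2>0. \tag{2.3}$$

After rescaling $r$ and $q$ we have $q=r^{2/3}(1+r^2)^{-1/3}$, whence

$$q''=-\tfrac29\,r^{-4/3}(1+r^2)^{-7/3}(1+9r^2), \tag{2.4a}$$

$$q'''=\tfrac8{27}\,r^{-7/3}(1+r^2)^{-10/3}(1+27r^4), \tag{2.4b}$$

$$q''''=-\tfrac8{81}\,r^{-10/3}(1+r^2)^{-13/3}\big[7+27r^2(1-5r^2+15r^4)\big]. \tag{2.4c}$$

Since $1-5r^2+15r^4>0$, condition (1.11) is satisfied. Therefore (1.12) holds for all values of the two couplings.

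The exponential and Yukawa potentials do not satisfy (1.11). For them our results yield only (1.8).

The last example is the broken linear potential (hereafter BL),

$$\text{BL:}\quad V(r)=r-a\ \ \text{for}\ \ r\le a,\qquad V(r)=\varepsilon(r-a)\ \ \text{for}\ \ r\ge a,\qquad a=36^{1/3}. \tag{2.5}$$

It is concave and confining for $0<\varepsilon<1$. At the end of Section III we show that it satisfies (1.9) when $\varepsilon$ is small.

## III. PROOFS

We write $F$ for the right derivative of $V$, and we use freely the Sturm comparison and oscillation theorems and the min-max principle [11]. The main tool is the function

$$H_n=\varphi_n'^2+(E_n-V)\varphi_n^2,\qquad H_n'=-F\varphi_n^2,\qquad H_n(0)=1. \tag{3.1}$$

Functions of this kind go back to Sonin [12, Section 7.31]. In the classically allowed region $H_n$ is the squared amplitude associated with a Prüfer phase [13] scaled by the local wave number, the phase used in [14] to count S-wave bound states. We also compare translated arches of solutions, a classical device [15]. The new step is the rearrangement in Lemma 2.

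If $L=\infty$, then $H_n$ is integrable and monotonic near infinity, so $H_n(\infty)=0$. If $L<\infty$, then $H_n(L)>0$. Since $F$ is either positive or nondecreasing, it follows in all cases that

$$H_n(r)>0,\qquad 0<r<L. \tag{3.2}$$

*Two consecutive levels.* Fix $n$ and $t>0$, and put

$$u=\varphi_n,\qquad v=\sqrt t\,\varphi_{n+1},\qquad \Gamma=E_{n+1}-E_n. \tag{3.3}$$

Let $H_u=H_n$ and $H_v=tH_{n+1}$. The zeros $z_j$ of $u$ and $\zeta_j$ of $v$ interlace:

$$0=z_0=\zeta_0<\zeta_1<z_1<\zeta_2<\cdots<z_{n-1}<\zeta_n<L. \tag{3.4}$$

Thus $uv$ is positive on the intervals $(z_j,\zeta_{j+1})$ and negative on the others. The Wronskian $w=u'v-uv'$ satisfies $w'=\Gamma uv$ and vanishes at $0$ and $L$. Its interior local minima are the points $z_j$, where $w=u'v>0$. Hence $w>0$ on $(0,L)$. Since

$$(\log|u/v|)'=w/(uv), \tag{3.5}$$

the ratio $|u/v|$ increases strictly on the intervals $(z_j,\zeta_{j+1})$. It decreases strictly on the others, including $(\zeta_n,L)$.

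Call $X\in(0,L)$ a *contact point* if $u^2-v^2$ vanishes at $X$ with a nonnegative derivative. The functions $u$ and $v$ have no common interior zero. So by (3.5) a contact point lies in an interval $(z_j,\zeta_{j+1})$, and $u'/u>v'/v$ there.

Given $j\ge1$ and $X\in(z_j,\zeta_{j+1})$, we set

$$\alpha=\zeta_j,\qquad z=z_j,\qquad \beta=\zeta_{j+1},\qquad d=z-\alpha,\qquad h=\beta-z, \tag{3.6a}$$

$$x_1=X-h,\qquad x_0=X-h-d. \tag{3.6b}$$

Note that $\alpha-h<x_0<x_1<z$ and $x_0<\alpha$. Moving $[x_0,x_1]$ to the right by $h$, and $[x_1,X]$ to the left by $d$, interchanges these two pieces of $[x_0,X]$. The two lemmas below compare $v^2$ with $u^2$ rearranged in this manner. They are stated in a form that also applies after a change of variable.

**Lemma 1.** *Let $U,W$ solve $U''+PU=0$ and $W''+\hat PW=0$, with coefficients continuous for $x>0$. Suppose that both tend to zero at the origin and that their zeros, $z_j$ for $U$ and $\zeta_j$ for $W$, are ordered as in (3.4). Assume that*

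*(a) $\hat P(x+h)\ge P(x)$ for $0<x\le z$;*

*(b) if $\Delta(x)=\hat P(x-d)-P(x)$ is positive at a point of $(d,X]$, it is positive at all later points of that interval.*

*Then $x_0>z_{j-1}$, the ratio $W^2(x+h)/U^2(x)$ is nondecreasing on $[x_0,z)$, and*

$$W^2(x-d)\le\frac{W'(\alpha)^2}{U'(z)^2}\,U^2(x),\qquad x_1\le x\le X, \tag{3.7}$$

*with strict inequality for $x>z$.*

*Proof.* On the interval $\max(\alpha-h,z_{j-1})<x<z$ we may take both $U(x)$ and $W(x+h)$ positive. By (a), the function $W'(x+h)U(x)-W(x+h)U'(x)$ is nonincreasing there. It vanishes at $z$, so $W(x+h)/U(x)$ is nondecreasing. If $\alpha-h<z_{j-1}$, this ratio would diverge as $x\downarrow z_{j-1}$, which is impossible. Hence $x_0>\alpha-h\ge z_{j-1}$, and the first two assertions follow.

For (3.7), introduce continuous phases by

$$\cot\theta(x)=U'(x)/U(x),\qquad \cot\hat\theta(x)=W'(x-d)/W(x-d),$$

each with values in $(0,\pi)$ on the first nodal interval. They satisfy

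$$\theta'=\cos^2\theta+P\sin^2\theta,\qquad \hat\theta'=\cos^2\hat\theta+(P+\Delta)\sin^2\hat\theta,\qquad \theta(z)=\hat\theta(z)=j\pi. \tag{3.8}$$

Since $W$ tends to zero at the origin, $W'/W$ is unbounded above near it. As $\theta(d)>0$, there are points arbitrarily close to $d$ at which $\hat\theta<\theta$. By (3.8) this strict inequality persists as long as $\Delta\le0$. In view of (b) and the equality of the phases at $z$, this forces $\Delta(z)>0$.

On the final part of $(d,z]$, where $\Delta>0$, comparison backward from $z$ gives $\hat\theta\le\theta$. Thus $\hat\theta\le\theta$ on all of $(d,z]$.

For $x_1\le x<z$ we have $\zeta_{j-1}<x-d<\zeta_j$, and so $(j-1)\pi<\hat\theta\le\theta<j\pi$. The logarithmic derivative $\cot\hat\theta-\cot\theta$ of $|W(x-d)/U(x)|$ is therefore nonnegative there. On $(z,X]$ neither function vanishes and $\Delta>0$, so the Wronskian argument shows that the ratio decreases strictly. Its maximum is thus its limit at $z$, which is (3.7). ∎

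**Lemma 2.** *Let $f,g$ be continuous and nonnegative on $[x_0,\beta]$, with $f>0$ on $[x_0,z)$, and put*

$$A=\int_{x_1}^z f,\qquad B=\int_z^X f,\qquad C=\int_{x_0}^{x_1}f. \tag{3.9}$$

*Suppose that, for some real $\sigma$ and positive $\lambda,\kappa$:*

*(i) $g(x+h)/f(x)$ is nondecreasing and at most $\lambda$ on $[x_0,z)$;*

*(ii) $g(x-d)\le\kappa f(x)$ on $[x_1,X]$, strictly for $x>z$;*

*(iii) $1+\sigma A>0$ and $1-\sigma B>0$;*

*(iv) $\lambda\le1-\sigma B-\sigma\int_X^\beta g$ and $\kappa\le1-\sigma B+\sigma\int_\alpha^X g$.*

*Then*

$$\int_{x_0}^X g<\int_{x_0}^X f. \tag{3.10}$$

*Proof.* Let $\rho=g(X)/f(x_1)\le\lambda$. By (i) and (ii),

$$\hat A:=\int_{x_0}^\alpha g\le\kappa A,\qquad \hat B:=\int_\alpha^{X-d}g<\kappa B,\qquad \hat C:=\int_{X-d}^X g\le\rho C, \tag{3.11a}$$

$$\rho A\le\int_X^\beta g\le\lambda A. \tag{3.11b}$$

The first inequality in (iv) gives $\rho\le1-\sigma B-\sigma\rho A$ if $\sigma\ge0$, and $\lambda\le1-\sigma B-\sigma\lambda A$ if $\sigma<0$. In both cases

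$$\rho\le\frac{1-\sigma B}{1+\sigma A}. \tag{3.12}$$

Suppose that (3.10) fails, that is, $\hat A+\hat B+\hat C\ge A+B+C$. The second inequality in (iv) reads $\kappa\le1-\sigma B+\sigma(\hat B+\hat C)$. If $\sigma\ge0$, insert $\hat B+\hat C\le\kappa B+\rho C$, use (3.12) and divide by $1-\sigma B$. If $\sigma<0$, insert $\hat B+\hat C\ge A+B+C-\kappa A$ and divide by $1+\sigma A$. Either way,

$$\kappa\le1+\frac{\sigma C}{1+\sigma A}. \tag{3.13}$$

But then

$$\hat A+\hat B+\hat C<(A+B)\Big(1+\frac{\sigma C}{1+\sigma A}\Big)+C\,\frac{1-\sigma B}{1+\sigma A}=A+B+C,$$

a contradiction. ∎

*Proof of Theorem 1.* The ratio $\int_0^r\varphi_n^2\big/\int_0^r\varphi_{n+1}^2$ is positive and extends continuously to $0\le r\le L$, with the value $1$ at $r=0$. Let $t\le1$ be its minimum, and use this $t$ in (3.3). Then

$$D(r)=\int_0^r(u^2-v^2)\ge0. \tag{3.14}$$

By (3.1), $(H_v-H_u)'=FD'$. Integrating by parts and using $dF\ge0$, we obtain

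$$H_v(r)-H_u(r)=t-1+F(r)D(r)-\int_{(0,r]}D\,dF\le F(r)D(r). \tag{3.15}$$

The term $FD$ vanishes at the origin because $D=O(r^3)$ and $rF(r)\to0$.

We claim that $D>0$ on $(0,L)$. Suppose that $D(X)=0$. Then $X$ is a minimum of $D$, hence a contact point. It does not lie in $(0,\zeta_1)$, where $u>v>0$ by (3.5). So the notation (3.6) applies.

We check the hypotheses of Lemma 1 for $U=u$, $W=v$. Hypothesis (b) holds because $\Delta(x)=\Gamma+V(x)-V(x-d)$ is nondecreasing.

For (a), observe that $u(x)$ on $(z,L)$ and $v(x+h)$ on $(z,L-h)$ are both Dirichlet eigenfunctions with $n-j-1$ zeros. By convexity, $V(x+h)\ge V(x)+V(\beta)-V(z)$ for $x\ge z$. The min-max principle then gives

$$\Gamma\ge V(\beta)-V(z). \tag{3.16}$$

By convexity again, $\Gamma\ge V(x+h)-V(x)$ for $x\le z$, which is (a).

Multiply $u$ and $v$ by a common constant so that $u'(z)^2=1$. This preserves $D\ge0$ and $H_v-H_u\le FD$. We apply Lemma 2 with

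$$f=u^2,\qquad g=v^2,\qquad \sigma=F(z),\qquad \lambda=v'(\beta)^2,\qquad \kappa=v'(\alpha)^2. \tag{3.17}$$

Lemma 1 gives (i) and (ii). We have $F\le\sigma$ to the left of $z$ and $F\ge\sigma$ to its right. Hence (3.1) and (3.2) give

$$1+\sigma A\ge H_u(x_1)>0,\qquad 1-\sigma B\ge H_u(X)>0,$$

which is (iii). Next, $H_v(X)\le H_u(X)$ because $D(X)=0$, and so

$$\lambda=H_v(X)-\int_X^\beta Fv^2\le1-\sigma B-\sigma\int_X^\beta v^2. \tag{3.18a}$$

Finally, $D(\alpha)=\int_\alpha^X(v^2-u^2)$ is nonnegative, so that

$$\kappa=H_v(\alpha)\le H_u(\alpha)+\sigma D(\alpha)\le1+\sigma\int_\alpha^z u^2+\sigma D(\alpha)=1-\sigma B+\sigma\int_\alpha^X v^2. \tag{3.18b}$$

Thus (iv) holds. Lemma 2 now yields $D(x_0)<D(X)=0$, contradicting (3.14). The claim is proved.

It remains to examine whether $D(L)$ can vanish. Suppose it does. Then $FD\to0$ as $r\to L$. For $L<\infty$ this follows as at the origin, and for $L=\infty$ it follows from $0\le FD\le\int_r^\infty Fv^2$ at large $r$.

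If $L<\infty$, (3.15) gives $v'(L)^2\le u'(L)^2$. Since $|v/u|$ increases strictly on $(\zeta_n,L)$, we get $v^2<u^2$, and hence $D<0$, on that interval. This is impossible.

If $L=\infty$, (3.15) gives $0=t-1-\int D\,dF$. By the claim, $t=1$ and $V$ is linear.

In every other case $D(L)>0$, so the minimum defining $t$ is attained at $r=0$, and again $t=1$. The inequalities $D(r)>0$ and $D(L)>0$ are then (1.7a) and (1.7b). ∎

*A reduction for concave potentials.* Now $1/F$ is positive and nondecreasing, and $H_n(r)/F(r)\le\int_r^\infty\varphi_n^2$. An integration by parts based on (3.1) therefore has no boundary terms, and gives

$$\frac1{\delta_m}-\frac1{\delta_n}=\int_0^\infty(H_m-H_n)\,d(1/F). \tag{3.19}$$

For a potential that is not linear, $\delta_m<\delta_n$ thus follows once we know that $H_m>H_n$ on $(0,\infty)$.

Let $m>n$, with either $n=1$ or $m=n+1$. In both cases all zeros of $\varphi_n$ lie between the first and the last zero of $\varphi_m$. The Wronskian $\varphi_n'\varphi_m-\varphi_n\varphi_m'$ has derivative $(E_m-E_n)\varphi_n\varphi_m$ and vanishes at $0$ and $\infty$. Hence $0<\varphi_m<\varphi_n$ before the first zero of $\varphi_m$, and $|\varphi_m/\varphi_n|$ increases strictly beyond the last one.

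Put $K_n=H_n/\varphi_n^2$, so that

$$\big[\log(H_m/H_n)\big]'=F\,(1/K_n-1/K_m). \tag{3.20}$$

From $H_n=1-\int_0^rF\varphi_n^2=\int_r^\infty F\varphi_n^2$ we obtain

$$H_m>H_n\ \text{ and }\ K_m>K_n\quad\text{up to the first zero of }\varphi_m, \tag{3.21a}$$

$$K_m>K_n\quad\text{beyond the last zero of }\varphi_m. \tag{3.21b}$$

*Proof of Theorem 2.* Take $n=1$ and $m\ge2$. With $y_m=\varphi_m'/\varphi_m$ we have $y_m'=-K_m$, and

$$K_m-K_1=y_m^2-y_1^2+E_m-E_1. \tag{3.22}$$

This difference tends to $+\infty$ at the zeros of $\varphi_m$, and it is positive near $0$ and $\infty$ by (3.21). Wherever it vanishes, $|y_1|>|y_m|$. Its derivative there, $2K_1(y_1-y_m)$, is therefore nonzero and has the sign of $y_1$.

If the difference were negative on some maximal interval, then $y_1$ would be negative at the left end of that interval and positive at the right end. This contradicts $y_1'=-K_1<0$. Thus $K_m\ge K_1$ everywhere. By (3.20) and (3.21a), $H_m>H_1$ on $(0,\infty)$, and (3.19) completes the proof. ∎

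*Proof of Theorem 4.* We show that $H_{n+1}>H_n$ on $(0,\infty)$. Suppose not. By (3.20) and (3.21), the ratio $H_{n+1}/H_n$ then attains its minimum at a finite point $X>\zeta_1$. Choose $t$ in (3.3) so that

$$Y=H_v-H_u\ge0,\qquad Y(X)=0. \tag{3.23}$$

Since $Y'=F(u^2-v^2)$, the point $X$ is a contact point, with $j\ge1$.

At $X$ the equality $H_u=H_v$ gives $(u'/u)^2=(v'/v)^2+\Gamma$. Together with $u'/u>v'/v$, this shows that $u'/u>0$. So $|u|$ has a local maximum beyond $X$, and at that maximum $E_n>V$ by (3.2). Therefore

$$E_n-V>0\quad\text{on }(0,X]. \tag{3.24}$$

A positive concave function on a half-line is nondecreasing, so $q'\ge0$. Also $q'''\ge0$: otherwise $q''''\le0$ would force $q''\to-\infty$, and $q$ would become negative.

We now make the Liouville transformation

$$x=\int_0^r\frac{ds}{q(s)},\qquad U=q^{-1/2}u,\qquad W=q^{-1/2}v. \tag{3.25}$$

The integral converges because $F(r)\le2[V(r)-V(r/2)]/r=O(r^{\mu-3})$. The functions $U,W$ tend to zero at the origin because $q(r)\ge q(1)\,r$ for $r\le1$.

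From here on, all points, and the lengths $d$ and $h$ in (3.6), refer to the variable $x$. Dots denote derivatives with respect to $x$, and primes derivatives with respect to $r$. Direct differentiation gives

$$\ddot U+(G_u-S)U=0,\qquad \ddot W+(G_v-S)W=0, \tag{3.26a}$$

$$G_u=q^2(E_n-V),\qquad G_v=q^2(E_{n+1}-V),\qquad S=\tfrac14q'^2-\tfrac12qq''. \tag{3.26b}$$

Put $\gamma=q'$ and $T=\frac12q^2q'''$. Both are nonnegative, $\gamma$ is nonincreasing, and by (1.10) and (1.11)

$$\dot G_{u,v}=2\gamma G_{u,v}-1,\qquad \dot S=-T,\qquad \dot T=2\gamma T+\tfrac12q^3q''''\le2\gamma T. \tag{3.27}$$

We verify hypothesis (a) of Lemma 1. Let $r_z<r_\beta$ be the radii corresponding to $z$ and $\beta$, and define

$$k=q(r_\beta)/q(r_z)\ge1,\qquad \chi(r)=r_\beta+k(r-r_z),\qquad \hat V(r)=k^2\big[V(\chi(r))-E_{n+1}\big].$$

For $r\ge r_z$ we have $\chi(r)\ge r$, so the concavity of $q$ gives $q(\chi(r))\le kq(r)$. This means that $\hat V'\ge V'$. Hence $\hat V-(V-E_n)$ is nondecreasing on $[r_z,\infty)$.

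On this half-line $u$ and $v\circ\chi$ are zero-energy Dirichlet eigenfunctions for the potentials $V-E_n$ and $\hat V$. Each has $n-j-1$ zeros, and its eigenvalue lies below the essential spectrum. By the min-max principle, $\hat V-(V-E_n)$ cannot be positive at $r_z$. In other words,

$$G_v(\beta)\ge G_u(z). \tag{3.28}$$

By (3.24) and (3.27), the function $J(x)=G_v(x+h)-G_u(x)$ satisfies, for $x\le z$,

$$\dot J=2\gamma(x+h)J+2\big[\gamma(x+h)-\gamma(x)\big]G_u(x)\le2\gamma(x+h)J. \tag{3.29}$$

Since $J(z)\ge0$, it follows that $J\ge0$ on $(0,z]$. As $S$ is nonincreasing, (a) holds.

For hypothesis (b), let a superscript minus denote evaluation at $x-d$. Then $\Delta=G_v^--S^--G_u+S$, and by (3.27)

$$\dot\Delta=2\gamma^-\Delta+2(\gamma^--\gamma)G_u+\big[2\gamma^-(S^--S)-(T-T^-)\big]. \tag{3.30}$$

The second term is nonnegative on $(d,X]$ by (3.24). The bracket is nonnegative because

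$$T-T^-\le\int_{x-d}^x2\gamma T\le2\gamma^-(S^--S).$$

Hence $\dot\Delta\ge2\gamma^-\Delta$, which implies (b). Lemma 1 therefore applies to $U$ and $W$.

Let $\omega=1/q$. By (3.1) and (3.25),

$$\dot H_u=-\omega U^2,\qquad \dot H_v=-\omega W^2. \tag{3.31}$$

Moreover $H_u=\omega\dot U^2$ at the zeros of $U$, and likewise for $H_v$ and $W$. The function $\log\omega$ has derivative $-\gamma$ with respect to $x$, so it is convex. We replace it by its tangent to the left of $z$:

$$\tilde\omega(x)=\omega(z)e^{-\gamma(z)(x-z)}\ \ \text{for}\ \ x\le z,\qquad \tilde\omega(x)=\omega(x)\ \ \text{for}\ \ x\ge z. \tag{3.32}$$

Then $\log\tilde\omega$ is convex, and $\eta=\tilde\omega/\omega$ is nondecreasing and equals $1$ for $x\ge z$.

Multiply $u$ and $v$ by a common constant so that $H_u(z)=1$. We apply Lemma 2 with

$$f=\tilde\omega U^2,\qquad g=\tilde\omega W^2,\qquad \sigma=1,\qquad \lambda=H_v(\beta),\qquad \kappa=\eta(\alpha)H_v(\alpha). \tag{3.33}$$

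The ratio $\tilde\omega(x+h)/\tilde\omega(x)$ is nondecreasing. The ratio $\tilde\omega(x-d)/\tilde\omega(x)$ is constant for $x\le z$ and nonincreasing afterward. The numbers $\lambda$ and $\kappa$ are the limits at $z$ of $g(x+h)/f(x)$ and $g(x-d)/f(x)$. So (i) and (ii) follow from Lemma 1.

By (3.31) and (3.23), $1-B=H_u(X)=H_v(X)>0$, which gives (iii). Condition (iv) follows from

$$\lambda=H_v(X)-\int_X^\beta g,\qquad \kappa=\eta(\alpha)\Big[H_v(X)+\int_\alpha^X\omega W^2\Big]\le H_v(X)+\int_\alpha^Xg.$$

Lemma 2 thus gives $\int_{x_0}^X(f-g)>0$. On the other hand, by (3.23) and (3.31),

$$\int_{x_0}^X(f-g)=\int_{x_0}^X\eta\,\dot Y=-\eta(x_0)Y(x_0)-\int_{x_0}^XY\,d\eta\le0. \tag{3.34}$$

This contradiction proves $H_{n+1}>H_n$, and (3.19) gives (1.12). ∎

*Proof of Theorem 3.* Consider the BL potential (2.5). Let $c,s$ be the solutions of $y''(\tau)+\tau y(\tau)=0$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. On $[0,a]$ the solution of (1.1) with unit slope at the origin is

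$$\varphi(r,E)=s(a+E)\,c(a+E-r)-c(a+E)\,s(a+E-r). \tag{3.35}$$

The function $\mathcal H(E)=\varphi'(a,E)^2+E\varphi(a,E)^2$ is smooth and does not depend on $\varepsilon$. By (3.1),

$$\int_0^a\varphi_n^2=1-\mathcal H(E_n),\qquad \varepsilon\int_a^\infty\varphi_n^2=\mathcal H(E_n).$$

Hence

$$1/\delta_n=1+(\varepsilon^{-1}-1)\,\mathcal H(E_n). \tag{3.36}$$

From (3.35), $\varphi(a,E)=s(a)+O(E)$ and $\varphi'(a,E)=c(a+E)+O(E^2)$. Therefore

$$\mathcal H'(0)=2c(a)c'(a)+s(a)^2. \tag{3.37}$$

Since $a^3=36$, the Taylor series read $c(a)=\sum c_k$, $ac'(a)=\sum3kc_k$ and $s(a)/a=\sum s_k$, with

$$c_0=s_0=1,\qquad c_k=-\frac{36\,c_{k-1}}{3k(3k-1)},\qquad s_k=-\frac{36\,s_{k-1}}{3k(3k+1)}. \tag{3.38}$$

All three series alternate, with terms of decreasing modulus from $k=2$ on. Their partial sums through $k=6$ and $k=7$ give

$$-0.569<c(a)<-0.566,\qquad 2.37<ac'(a)<2.42,\qquad -0.252<s(a)/a<-0.251. \tag{3.39}$$

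Consequently $a\mathcal H'(0)<-2(0.566)(2.37)+36(0.252)^2<-0.39$. So $\mathcal H$ decreases strictly on some interval $[0,E_*]$ with $E_*>0$.

We next locate the levels. Since $c(a)<0$, the function $c$ has an odd number of zeros in $(0,a)$. Consecutive zeros there are more than $\pi/\sqrt a$ apart, and $a^3<4\pi^2$, so there is exactly one. The problem on $(0,a)$, with a Dirichlet condition at $0$ and a Neumann condition at $a$, thus has exactly one negative eigenvalue. Since $V\ge0$ beyond $a$, Neumann bracketing gives $E_2\ge0$.

Trial functions supported in $(a,a+\ell)$ give $E_M\le(M\pi/\ell)^2+\varepsilon\ell$ for every $\ell>0$. Hence $E_M\to0$ as $\varepsilon\to0$. For small $\varepsilon$ the levels $E_2<\cdots<E_M$ therefore lie in $[0,E_*]$, and (3.36) yields (1.9).

Finally, extend (2.5) linearly to $r<0$ and convolve it with a narrow normalized Gaussian. The resulting potential is real analytic, with $\varepsilon<V'<1$ and $V''<0$. As the width tends to zero, the potentials converge uniformly, so the normalized eigenfunctions converge in $L^2$. The derivatives $V'$ converge boundedly almost everywhere. By (1.4) each $\delta_n$ converges, and the finitely many strict inequalities (1.9) persist. ∎

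## IV. THE LEVEL SPACINGS OF A CONFINED PARTICLE

Let $V$ be convex on an open interval. Let $E_n(a,b)$ be the Dirichlet levels on a compact subinterval $[a,b]$, with eigenfunctions $u_n$ of unit norm. The endpoint formulas [16] read

$$\partial E_n/\partial a=u_n'(a)^2,\qquad \partial E_n/\partial b=-u_n'(b)^2. \tag{4.1}$$

Theorem 1 does not require $V$ to be monotonic, so it applies at both endpoints. The force exerted by the particle on either wall thus increases strictly with $n$. Integrating (4.1), we obtain for every $n\ge1$

$$E_{n+1}(a',b')-E_n(a',b')<E_{n+1}(a,b)-E_n(a,b)\qquad\text{if}\quad[a,b]\subsetneq[a',b']. \tag{4.2}$$

The centrifugal term $\ell(\ell+1)/r^2$ is convex, and the radial levels on $(a,L)$ converge to those on $(0,L)$ as $a\downarrow0$. Hence, for a particle in a convex central potential confined to a sphere of radius $L$, every spacing between consecutive levels of any given partial wave is a nonincreasing function of $L$.
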